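\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NP}{\mathsf{NP}}

\title{Braess's Paradox Attains the Price of Anarchy:\\
On the Approximability of Network Design for Selfish Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider selfish traffic in a directed network whose latency functions belong to a class~$\cL$.
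By Braess's paradox, deleting edges can lower the cost of all users, and so can taxes that the users are not refunded.
Leaving the network unchanged approximates the best such intervention within the price of anarchy~$\rho(\cL)$.
Roughgarden, and Cole, Dodis, and Roughgarden, showed that no efficient algorithm does better for affine latencies unless $\mathsf{P}=\NP$.
For polynomials of higher degree, the best achievable ratio was known only up to a constant factor.

We determine this ratio exactly for every class of continuous and non-decreasing latency functions.
First, the worst-case severity of Braess's paradox equals $\rho(\cL)$, already with one source and one sink.
Second, for every $\alpha<\rho(\cL)$, it is $\NP$-hard to find an $\alpha$-approximate subnetwork or $\alpha$-approximate taxes.
The class need not contain constant functions or be closed under any operation.
For polynomials of degree at most $d$ with non-negative coefficients, the threshold is $(1-d(d+1)^{-(d+1)/d})^{-1}$, and hardness holds even if every edge has latency $1$ or~$z^d$.
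\end{abstract}

\section{Introduction}

The operator of a congested network can rarely tell its users which routes to take.
What the operator can do is close a link or charge for its use.
Both measures make some routes worse and none better, and yet they can benefit every user.
In this paper, we ask how large this benefit can be and how much of it an efficient algorithm can secure.

We work in the model of \citet{wardrop}.
Traffic of rate $r$ travels from a source $s$ to a sink $t$ in a directed network~$N$.
Each edge $e$ has a latency $\ell_e(z)$ that depends on its load~$z$.
In equilibrium, all traffic follows shortest paths and experiences a common latency~$L_N(r)$.

The classical example is due to \citet{braess}.
In its usual form, there are two paths $s$-$u$-$t$ and $s$-$v$-$t$ and an additional edge $(u,v)$ of latency~$0$.
The edges $(s,u)$ and $(v,t)$ have latency $z$, and the edges $(u,t)$ and $(s,v)$ have latency~$1$.
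At rate $1$, all traffic takes the path $s$-$u$-$v$-$t$, which has latency~$2$.
After the edge $(u,v)$ is deleted, the traffic splits evenly and the latency falls to~$3/2$.

This example leads to two optimization problems.
In \textsc{Network Design}, introduced by \citet{rough06}, we look for a subnetwork $H$ of $N$ attaining
\[
B_N(r) := \min_{H} L_H(r).
\]
In \textsc{Optimal Taxes}, introduced by \citet{cdr}, we may add a tax $\tau_e\ge 0$ to the cost of each edge.
The users then have a common equilibrium cost $L_N^\tau(r)$, which includes the taxes they pay, and the optimal value is
\[
T_N(r) := \inf_{\tau} L^\tau_N(r).
\]
The quotient $L_N(r)/B_N(r)$ is the \emph{Braess ratio} of the instance.

Both problems have a \emph{trivial algorithm}, which deletes nothing and charges nothing.
If all latency functions come from a class $\cL$, its approximation ratio is at most the \emph{price of anarchy}~$\rho(\cL)$.
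This is the worst ratio between the total latency of an equilibrium and that of a centrally planned flow.
For affine latencies, $\rho(\cL)=4/3$, the example above attains this value, and it is $\NP$-hard to beat the trivial algorithm \citep{rough06,cdr}.

It is not clear that the same should happen for other classes.
A central planner typically gains by sending some users on slow routes so that the others can travel fast.
After deletions or taxes, in contrast, all users have the same cost.
For polynomials of degree at most $d$, \citet{rough06} showed that the best efficiently achievable ratio for \textsc{Network Design} is $\Theta(d/\log d)$, which agrees with the price of anarchy up to a constant factor.
This left open the exact threshold for $d\ge 2$ and, more generally, whether the trivial algorithm is optimal for every class.

\subsection{Our results}

We answer both questions.
Throughout, $\cL$ is an arbitrary set of continuous and non-decreasing functions $\ell\colon\R_+\to\R_+$, not all of which are identically zero.

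In \S~\ref{sec:profiles}, we show that every $\alpha$ with $1\le\alpha<\rho(\cL)$ has a finite certificate, which we call an $\alpha$-profile.
It lists functions from $\cL$ together with two loads for each, and it retains nothing of the network from which it was obtained.

In \S~\ref{sec:crossing}, we introduce an operation that combines two networks by means of an instance of the directed two disjoint paths problem.
If the disjoint paths exist, deletions can make every user traverse each of the two networks once.
This turns an unequal assignment into an equilibrium.
If the paths do not exist, then no taxes can do noticeably better than sending the traffic twice through the two networks placed in parallel.

In \S~\ref{sec:main}, we apply this operation along a binary tree whose leaves come from a profile.
We obtain that the supremum of the Braess ratio over all single-commodity instances with latencies in $\cL$ is exactly $\rho(\cL)$ (Theorem~\ref{thm:ratio}).
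We also obtain that neither problem can be approximated within any factor below $\rho(\cL)$ unless $\mathsf{P}=\NP$ (Theorem~\ref{thm:hard}).
It is even $\NP$-hard to distinguish instances with a Braess ratio close to $\rho(\cL)$ from instances in which taxes are almost useless.

\subsection{Significance}

For every class $\cL$, our results identify five quantities: the price of anarchy, the largest gain from deletions, the largest gain from taxes, and the approximation thresholds of the two problems.
Each known value of the price of anarchy therefore yields four more tight bounds.
For polynomials of degree $2$, $3$, and $4$, the common values are about $1.626$, $1.896$, and $2.151$ (Corollary~\ref{cor:poly}).
Degree four is of particular interest because it is the standard choice in traffic planning.

The hardness does not depend on edges of zero or constant latency.
For example, \citet{fks} showed that for strictly increasing affine latencies one can decide in polynomial time whether deletions achieve the centrally planned optimum exactly.
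This class still has price of anarchy $4/3$.
By Theorem~\ref{thm:hard}, their test cannot be extended to any non-trivial approximation algorithm unless $\mathsf{P}=\NP$.

\subsection{Related Work}

\citet{rt} proved that the price of anarchy of affine latencies is~$4/3$.
\citet{rough03} determined it for polynomials and showed, under mild conditions on the class, that very simple networks are the worst ones.
\citet{css04} gave a short analysis based on the variational inequality for equilibria.
Our profiles are extracted from the same inequality.

The work closest to ours is that of \citet{rough06}.
Besides the results mentioned above, he proved that $\lfloor n/2\rfloor$ is both the worst Braess ratio and the approximation threshold of \textsc{Network Design} for unrestricted latencies on $n$ vertices.
The idea of placing an instance of the disjoint paths problem of \citet{fhw} inside Braess's network is his.
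For two suitable single edges, our operation is essentially his reduction for affine latencies.
\citet{cdr} transferred the threshold $4/3$ to taxes and also proved inapproximability bounds for nonlinear latencies.
Recursive use of a disjoint paths reduction goes back to \citet{fkls}, who amplified a gap in this way for bottleneck routing games, where a path costs as much as its worst edge.
Our recursion has a different purpose: it averages the latencies of different networks.

\citet{css07} compared equilibria with flows that minimize the largest latency of a flow-carrying path, and related the worst ratio to the price of anarchy.
Their benchmark is also fair to the users.
However, it is a flow with a prescribed path decomposition, and it need not be the equilibrium of any subnetwork.
Two paths may meet at a vertex that they reach with different latencies, which selfish users would not accept.

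\citet{lrtw} showed that deleting $k$ edges improves the latency of a single-commodity instance by a factor of at most $k+1$.
Another line of work describes the networks that are immune to the paradox for all latencies; see \citet{milchtaich} and \citet{cgs}.

\section{Preliminaries}

A \emph{network} $N$ is a finite directed graph with a latency function $\ell_e$ on each edge, a source $s$ that no edge enters, a sink $t\ne s$ that no edge leaves, and at least one $s$-$t$-path.
Paths are simple.
A \emph{subnetwork} is a network obtained by deleting edges.
A \emph{flow} $f$ of rate $r\ge 0$ assigns non-negative amounts with sum $r$ to the $s$-$t$-paths, and $f_e$ is the resulting load of edge~$e$.

Given \emph{taxes} $\tau_e\in\R_+$, the cost of edge $e$ is $\ell_e(f_e)+\tau_e$.
A flow is an \emph{equilibrium} if every path with positive flow is a cheapest $s$-$t$-path.
Equilibria exist, and the cost of a cheapest $s$-$t$-path is the same in all equilibria of a given rate \citep{bmw,rt}.
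We denote this cost by $L^\tau_N(r)$ and omit $\tau$ if it is zero.
This includes the case $r=0$.
When $H$ is a part of $N$, the notation $L_H^\tau$ refers to the restriction of $\tau$ to~$H$.

We define the price of anarchy over \emph{multi-commodity} instances, which have finitely many source--sink pairs, each with its own rate.
The total latency of a flow is $C(f):=\sum_e f_e\ell_e(f_e)$.
Here, too, untaxed equilibria exist and all have the same total latency \citep{bmw,rt}.
An untaxed equilibrium $f$ uses only shortest paths with respect to the lengths $\ell_e(f_e)$.
Thus every flow $g$ with the same rates satisfies
\begin{equation}\label{eq:vi}
C(f)\le \sum_e g_e\,\ell_e(f_e).
\end{equation}
A flow of total latency zero is itself an equilibrium, so $C(f)>0$ implies $C(g)>0$.

\begin{definition}
The \emph{price of anarchy} $\rho(\cL)\in[1,\infty]$ is the supremum of $C(f)/C(g)$ over all multi-commodity instances with latencies in $\cL$, all untaxed equilibria $f$ with $C(f)>0$, and all flows $g$ with the same rates.
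\end{definition}

We need three standard facts and include their short proofs.
The first goes back to \citet{hall}; for the other two, see \citet{rough06} and \citet{cdr}.

\begin{lemma}\label{lem:basic}
Let $N$ be a network with latencies in $\cL$.
\begin{enumerate}[label=(\roman*)]
\item For all taxes $\tau$, the function $L_N^\tau$ is non-decreasing on $\R_+$.
\item Let $H$ be a subnetwork. If $\tau$ is zero on $H$ and at least $L_H(r)$ on all other edges, then $L_N^\tau(r)=L_H(r)$. In particular, $T_N(r)\le B_N(r)\le L_N(r)$.
\item If $r>0$ and $L_N(r)>0$, then $T_N(r)>0$ and $L_N(r)/T_N(r)\le\rho(\cL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $f$ and $f'$ be equilibria of rates $r>r'$.
Let $c$ and $c'$ be their vectors of edge costs, and let $\lambda$ and $\lambda'$ be the costs of their cheapest paths.
Then $\sum_e c_ef_e=r\lambda$ and $\sum_e c_ef'_e\ge r'\lambda$, and the same holds with the roles exchanged.
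Since the latencies are non-decreasing,
\[
0\le\sum_e (c_e-c'_e)(f_e-f'_e)\le (r-r')(\lambda-\lambda').
\]

For (ii), take an equilibrium of $H$.
Every path that leaves $H$ costs at least $L_H(r)$, so this flow is also an equilibrium of $N$ under~$\tau$.

For (iii), let $g^*$ be a flow of rate $r$ with minimum total latency, which exists by compactness.
An untaxed equilibrium has total latency $rL_N(r)>0$, so $C(g^*)>0$.
An equilibrium $g$ under taxes $\tau$ satisfies $rL_N^\tau(r)\ge C(g)\ge C(g^*)$.
Hence $T_N(r)\ge C(g^*)/r$, and the statement follows.
\end{proof}

\section{Certificates for the Price of Anarchy}\label{sec:profiles}

In this section, we reduce an inefficient instance to a list of numbers.
In the following definition, $x_i$ plays the role of an equilibrium load and $y_i$ that of a planned load.

\begin{definition}
Let $\alpha\ge1$.
An \emph{$\alpha$-profile} for $\cL$ is a list of triples $(\ell_i,x_i,y_i)$, $i=1,\dots,P$, where $P$ is a power of two, $\ell_i\in\cL$, $x_i$ is a positive real with $\ell_i(x_i)>0$, and $y_i$ is a positive rational, such that
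\[
\frac1P\sum_{i=1}^P\frac{x_i}{y_i}=1
\qquad\text{and}\qquad
\frac1P\sum_{i=1}^P\frac{\ell_i(y_i)}{\ell_i(x_i)}<\frac1\alpha .
\]
\end{definition}

\begin{lemma}\label{lem:profile}
If $1\le\alpha<\rho(\cL)$, then there is an $\alpha$-profile for $\cL$.
\end{lemma}

\begin{proof}
Choose an instance with an equilibrium $f$ and a flow $g$ such that $C(f)>\alpha\, C(g)$.
Let $W:=\sum_e g_e\ell_e(f_e)$.
By \eqref{eq:vi}, we have $W\ge C(f)>0$.
Let $F$ be the set of edges with $g_e\ell_e(f_e)>0$.
The numbers $p_e:=g_e\ell_e(f_e)/W$ form a probability distribution on $F$, and
\[
\sum_{e\in F}p_e\frac{f_e}{g_e}\le\frac{C(f)}{W}\le 1,
\qquad
\sum_{e\in F}p_e\frac{\ell_e(g_e)}{\ell_e(f_e)}\le\frac{C(g)}{W}<\frac1\alpha .
\]

Keep $p$ fixed and replace each $g_e$ by a slightly larger rational~$y_e$.
Every non-zero term of the first sum decreases, so this sum is now strictly below~$1$.
By continuity, the second sum remains below $1/\alpha$.
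Both inequalities are now strict.
They therefore survive when we replace $p$ by a sufficiently close distribution whose entries are multiples of $1/P$, for a large power of two~$P$.

List each triple $(\ell_e,f_e,y_e)$ exactly $Pp_e$ times.
Finally, add the same positive number to all second entries, chosen so that the first average becomes~$1$.
The latencies are non-decreasing, so the second average does not increase.
\end{proof}

\begin{example}\label{ex:pigou}
Consider two parallel edges with latencies $z^d$ and $1$ at rate~$1$.
The equilibrium uses only the first edge.
Let $g$ send $y\in(0,1)$ on the first edge and $1-y$ on the second.
Then $p=(y,1-y)$, and the second sum in the proof is $y^{d+1}+1-y$.
Its minimum is attained at $y=(d+1)^{-1/d}$ and equals $1-d(d+1)^{-(d+1)/d}$.
Braess's network with latencies $z^d$ and $1$ corresponds to the choice $y=1/2$, which is optimal only for $d=1$.
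\end{example}

\section{Crossing Two Networks}\label{sec:crossing}

We first describe the graph through which two networks are joined.
We then bound the equilibrium costs of the combined network in terms of those of its parts.

\subsection{Junctions}

\begin{definition}
A \emph{junction} is a directed graph $D$ with four distinct vertices $a_1,a_2,b_1,b_2$ such that no edge enters $a_1$ or $a_2$, no edge leaves $b_1$ or $b_2$, and there is an $a_i$-$b_j$-path for all $i,j\in\{1,2\}$.
It is \emph{linked} if it contains an $a_1$-$b_2$-path and an $a_2$-$b_1$-path that are vertex-disjoint.
\end{definition}

\begin{lemma}\label{lem:fhw}
It is $\NP$-hard to decide whether a junction is linked.
\end{lemma}

\begin{proof}
\citet{fhw} proved that it is $\NP$-complete to decide whether a directed graph with four distinct vertices $s_1,t_1,s_2,t_2$ contains an $s_1$-$t_1$-path and an $s_2$-$t_2$-path that are vertex-disjoint.
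We may assume that each of the two paths exists on its own.
Add four new vertices $a_1,a_2,b_1,b_2$ and the edges
\[
(a_1,s_1),\quad (t_1,b_2),\quad (a_2,s_2),\quad (t_2,b_1),\quad (a_1,b_1),\quad (a_2,b_2).
\]
The result is a junction.
The last two edges lie on no $a_1$-$b_2$-path and on no $a_2$-$b_1$-path.
Hence the junction is linked exactly when the disjoint paths exist.
\end{proof}

Given taxes $\tau$ on a junction $D$, let $w_{ij}$ be the smallest total tax of an $a_i$-$b_j$-path.
We say that $\tau$ \emph{separates} $D$ if
\[
w_{12}+w_{21}<w_{11}+w_{22}.
\]
For rational taxes, this can be tested in polynomial time.
Zero taxes do not separate any junction.

\begin{lemma}\label{lem:sep}
If some taxes separate $D$, then $D$ is linked.
\end{lemma}

\begin{proof}
Take an $a_1$-$b_2$-path of tax $w_{12}$ and an $a_2$-$b_1$-path of tax $w_{21}$.
Suppose they share a vertex.
Exchanging their parts after this vertex gives an $a_1$-$b_1$-walk and an $a_2$-$b_2$-walk of total tax $w_{12}+w_{21}$.
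Since taxes are non-negative, $w_{11}+w_{22}\le w_{12}+w_{21}$, a contradiction.
\end{proof}

\subsection{Equilibria in a crossing}

Fix a junction $D$ with $m$ edges, and give all of its edges the same latency function $\ell_0\in\cL$.
The \emph{crossing} $N_1\bowtie N_2$ of two networks consists of one copy of $D$ and two copies $N_i'$ and $N_i''$ of each~$N_i$.
The sources of $N_1'$ and $N_2'$ are merged into the source $s$, and the sinks of $N_1''$ and $N_2''$ are merged into the sink~$t$.
The sink of $N_i'$ is identified with $a_i$, and the source of $N_i''$ is identified with~$b_i$.
See Figure~\ref{fig:crossing}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=latex,
  dot/.style={circle,fill,inner sep=1.4pt},
  box/.style={draw,fill=white,inner sep=4pt}]
\draw[rounded corners,fill=black!6] (3.5,-1.6) rectangle (7.5,1.6);
\node at (5.5,1.35) {$D$};
\node[dot,label=left:$s$] (s) at (0,0) {};
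\node[dot,label=right:$t$] (t) at (11,0) {};
\node[dot,label=above:$a_1$] (a1) at (4,0.9) {};
\node[dot,label=below:$a_2$] (a2) at (4,-0.9) {};
\node[dot,label=above:$b_1$] (b1) at (7,0.9) {};
\node[dot,label=below:$b_2$] (b2) at (7,-0.9) {};
\draw[->] (s) -- node[box,pos=0.6] {$N_1'$} (a1);
\draw[->] (s) -- node[box,pos=0.6] {$N_2'$} (a2);
\draw[->] (b1) -- node[box,pos=0.4] {$N_1''$} (t);
\draw[->] (b2) -- node[box,pos=0.4] {$N_2''$} (t);
\draw[->,dashed] (a1) -- (b2);
\draw[->,dashed] (a2) -- (b1);
\end{tikzpicture}
\caption{The crossing $N_1\bowtie N_2$. The junction is linked if the two dashed paths can be chosen vertex-disjoint.}
\label{fig:crossing}
\end{figure}

Every $s$-$t$-path of the crossing consists of a source--sink path of some $N_i'$, an $a_i$-$b_j$-path of $D$, and a source--sink path of $N_j''$.
Subpaths of cheapest paths are cheapest.
Hence an equilibrium of the crossing restricts to an equilibrium, possibly of rate zero, in each of the four copies.
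We use this fact, together with the monotonicity from Lemma~\ref{lem:basic}(i), throughout the next two proofs.

The first lemma is the core of the argument.
It shows that taxes are of almost no use in the junction unless they separate it.

\begin{lemma}\label{lem:lower}
Let $N=N_1\bowtie N_2$, let $r_1,r_2>0$, and let $r=r_1+r_2$.
Let $\tau$ be taxes on $N$ that do not separate the middle copy of $D$.
If $L^\tau_{N_i'}(r_i)\ge\lambda$ and $L^\tau_{N_i''}(r_i)\ge\lambda$ for $i=1,2$, then
\[
L_N^\tau(r)\ge 2\lambda-m\,\ell_0(r).
\]
\end{lemma}

\begin{proof}
Let $c:=m\,\ell_0(r)$.
Fix an equilibrium of rate $r$ under $\tau$, and let $\pi(v)$ be the cost of a cheapest $s$-$v$-path.
Let $z_{ij}$ be the amount of flow that passes through both $a_i$ and~$b_j$.
No edge has load above $r$, so every path in $D$ has latency at most~$c$.
Moreover, paths with positive flow are cheapest.
Thus
\begin{align}
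\pi(b_j)-\pi(a_i)&\le w_{ij}+c &&\text{for all $i,j$,}\label{eq:up}\\
\pi(b_j)-\pi(a_i)&\ge w_{ij}\ge 0 &&\text{whenever $z_{ij}>0$.}\label{eq:down}
\end{align}

The copy $N_i'$ carries the rate $u_i:=z_{i1}+z_{i2}$, and $N_j''$ carries the rate $v_j:=z_{1j}+z_{2j}$.
Call $a_i$ \emph{heavy} if $u_i\ge r_i$, and call $b_j$ \emph{heavy} if $v_j\ge r_j$.
Since $u_1+u_2=v_1+v_2=r_1+r_2$, at least one $a_i$ and at least one $b_j$ are heavy.
If $a_i$ is heavy, then
$\pi(a_i)=L^\tau_{N_i'}(u_i)\ge\lambda$.
If $b_j$ is heavy, then $v_j>0$, so $b_j$ lies on a cheapest $s$-$t$-path and
$\pi(t)-\pi(b_j)=L^\tau_{N_j''}(v_j)\ge\lambda$.
It therefore suffices to find a heavy $a_i$ and a heavy $b_j$ with
\begin{equation}\label{eq:goal}
\pi(b_j)-\pi(a_i)\ge -c .
\end{equation}
We distinguish two cases.

First, suppose that $z_{12}>0$ and $z_{21}>0$.
We show that \eqref{eq:goal} then holds for all $i$ and~$j$.
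For $i\ne j$, this follows from \eqref{eq:down}.
For $i=j=1$, we combine \eqref{eq:up} and \eqref{eq:down} with the assumption that $\tau$ does not separate $D$:
\begin{align*}
\pi(b_1)-\pi(a_1)
&=\bigl(\pi(b_1)-\pi(a_2)\bigr)+\bigl(\pi(b_2)-\pi(a_1)\bigr)-\bigl(\pi(b_2)-\pi(a_2)\bigr)\\
&\ge w_{21}+w_{12}-w_{22}-c\;\ge\; w_{11}-c\;\ge\;-c .
\end{align*}
The case $i=j=2$ is symmetric.

Second, suppose that one of $z_{12}$ and $z_{21}$ is zero.
By symmetry, let $z_{21}=0$.
Then $v_1=z_{11}\le u_1$ and $u_2=z_{22}\le v_2$.
\begin{itemize}
\item If $b_1$ is heavy, then $a_1$ is heavy and $z_{11}\ge r_1>0$.
\item If $a_2$ is heavy, then $b_2$ is heavy and $z_{22}\ge r_2>0$.
\item Otherwise, $a_1$ and $b_2$ are heavy, and $u_1\ge r_1>v_1$ gives $z_{12}=u_1-v_1>0$.
\end{itemize}
In each case, positive flow passes from a heavy $a_i$ to a heavy $b_j$, and \eqref{eq:down} implies~\eqref{eq:goal}.
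\end{proof}

We complement this with two upper bounds.
In the second one, the costs of the two networks are added, however different they are.

\begin{lemma}\label{lem:upper}
Let $N=N_1\bowtie N_2$ and $r>0$.
\begin{enumerate}[label=(\roman*)]
\item If $r=r_1+r_2$ with $r_1,r_2>0$, then
$L_N(r)\le 2\max\{L_{N_1}(r_1),L_{N_2}(r_2)\}+m\,\ell_0(r)$.
\item If $D$ is linked, then
$B_N(r)\le B_{N_1}(r/2)+B_{N_2}(r/2)+m\,\ell_0(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix an untaxed equilibrium.
Some $N_i'$ carries a rate of at most $r_i$, and some $N_j''$ carries a rate of at most~$r_j$.
Join shortest source--sink paths of these two copies by any $a_i$-$b_j$-path of~$D$.
The resulting path has latency at most $L_{N_i}(r_i)+m\,\ell_0(r)+L_{N_j}(r_j)$.

For (ii), let $H_i$ be a subnetwork of $N_i$ with $L_{H_i}(r/2)=B_{N_i}(r/2)$.
Keep only $H_i$ in both copies of~$N_i$.
In $D$, keep only two vertex-disjoint paths from $a_1$ to $b_2$ and from $a_2$ to~$b_1$.
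The remaining edges form two branches that share only $s$ and~$t$.
Each branch consists of one copy of $H_1$, one copy of $H_2$, and one path of $D$, connected in series.
In an equilibrium, one branch carries a rate $u\le r/2$.
This branch contains an $s$-$t$-path of latency at most $L_{H_1}(u)+L_{H_2}(u)+m\,\ell_0(r)$, and the statement follows.
\end{proof}

\section{Designing and Taxing Networks}\label{sec:main}

We now state our main results.
The first is unconditional.

\begin{theorem}\label{thm:ratio}
For every class $\cL$,
\[
\sup\frac{L_N(r)}{B_N(r)}=\sup\frac{L_N(r)}{T_N(r)}=\rho(\cL),
\]
where the suprema range over all single-commodity networks $N$ with latencies in $\cL$ and all rates $r>0$ with $L_N(r)>0$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Let $1\le\alpha<\rho(\cL)$.
There are a finite set $\cL_0\subseteq\cL$ and an integer $r$ such that the following statements hold for single-commodity instances of rate $r$ with latencies in~$\cL_0$.
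\begin{enumerate}[label=(\roman*)]
\item Unless $\mathsf{P}=\NP$, neither \textsc{Network Design} nor \textsc{Optimal Taxes} has a polynomial-time $\alpha$-approximation algorithm.
\item For every $\beta$ with $1<\beta<\alpha$, it is $\NP$-hard to distinguish instances with $L_N(r)>\alpha B_N(r)$ from instances with $L_N(r)\le\beta\, T_N(r)$.
\end{enumerate}
\end{theorem}

Since $\cL_0$ is finite and $r$ is fixed, an instance in Theorem~\ref{thm:hard} is just a graph with edge labels from a fixed alphabet.
In particular, no assumption on how latency functions are represented is needed.
An algorithm for \textsc{Optimal Taxes} is understood to output rational taxes.
We record the case of polynomials before giving the proofs.

\begin{corollary}\label{cor:poly}
Let $d\ge1$ be an integer and
\[
\rho_d:=\bigl(1-d\,(d+1)^{-(d+1)/d}\bigr)^{-1}.
\]
For polynomial latencies of degree at most $d$ with non-negative coefficients, the supremum of the Braess ratio is $\rho_d$, and the trivial algorithm is a $\rho_d$-approximation for both problems.
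Unless $\mathsf{P}=\NP$, no polynomial-time algorithm achieves a smaller ratio for either problem, even if every edge has latency $1$ or~$z^d$.
\end{corollary}

\begin{proof}
\citet{rough03} proved that this class has price of anarchy $\rho_d$.
By Example~\ref{ex:pigou}, so does its subclass $\{1,z^d\}$.
Apply Theorems~\ref{thm:ratio} and~\ref{thm:hard}.
\end{proof}

\subsection{The construction}

Both theorems follow from a single construction.

\begin{proposition}\label{prop:main}
Let $1\le\alpha<\rho(\cL)$.
For every sufficiently small $\delta>0$, there are a finite set $\cL_0\subseteq\cL$, a positive integer $r$, and a polynomial-time algorithm with the following property.
Given a junction $D$ with $m$ edges, the algorithm outputs a positive integer $\Lambda$ and a network $N$ with $O(m)$ edges and latencies in $\cL_0$, containing a constant number of designated copies of $D$, such that:
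\begin{enumerate}[label=(\alph*)]
\item if $\tau$ separates none of the copies of $D$, then $L_N^\tau(r)\ge(1-\delta)\Lambda$;
\item $L_N(r)\le(1+\delta)\Lambda$;
\item if $D$ is linked, then $\alpha B_N(r)<(1-\delta)\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first fix some constants that do not depend on~$D$.
By Lemma~\ref{lem:profile}, there is an $\alpha$-profile $(\ell_i,x_i,y_i)$, $i=1,\dots,P$.
Let $\cL_0:=\{\ell_1,\dots,\ell_P\}$, and use $\ell_0:=\ell_1$ as the latency of all junction edges.
Write
\[
q_i:=\frac{\ell_i(y_i)}{\ell_i(x_i)}
\qquad\text{and}\qquad
q:=\frac1P\sum_{i=1}^P q_i<\frac1\alpha .
\]
Let $\delta>0$ be small enough that $\alpha(q+\delta)<1-\delta$.

Since the $y_i$ are rational, there is a positive integer $Y$ such that $n_i:=Y/y_i$ is an integer for all~$i$.
Let $r:=PY$ and $r_i:=n_ix_i>0$.
The first condition on a profile says that $\sum_i r_i=r$.
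We therefore have two ways to divide the rate $r$ among the indices: into the shares $r_i$, and into $P$ equal shares~$Y$.
Let $M$ be the largest of the numbers $\ell_0(r)$, $\ell_i(x_i)$, and $\ell_i(y_i)$, and fix an integer $K\ge 2M/\delta$.

Now let $D$ be given, and set $\Lambda:=PmK$.
For each $i$, let $N_{\{i\}}$ consist of $n_i$ internally disjoint source--sink paths, each with
\[
k_i:=m\,\bigl\lceil K/\ell_i(x_i)\bigr\rceil
\]
edges of latency~$\ell_i$.
At rate $u>0$, the even split is an untaxed equilibrium, and every flow puts at least $u/n_i$ on some path.
Hence, for all taxes $\tau$,
\[
L^\tau_{N_{\{i\}}}(u)\ \ge\ L_{N_{\{i\}}}(u)\ =\ k_i\,\ell_i(u/n_i).
\]
Substituting $u=r_i$ and $u=Y$ gives
\begin{equation}\label{eq:leaf}
L^\tau_{N_{\{i\}}}(r_i)\ge mK,
\qquad
L_{N_{\{i\}}}(r_i)\le m(K+M),
\qquad
B_{N_{\{i\}}}(Y)\le m(Kq_i+M).
\end{equation}

Call a set $J$ of indices a \emph{block} if it is obtained from the interval $\{1,\dots,P\}$ by halving zero or more times.
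For a block $J$ with halves $J_1$ and $J_2$, define
\[
N_J:=N_{J_1}\bowtie N_{J_2}.
\]
The output is $N:=N_{\{1,\dots,P\}}$.
It consists of fewer than $P^2$ copies of $D$ and of $P$ copies of each $N_{\{i\}}$.
All the integers $n_i$ and $k_i/m$ are constants.
Thus $N$ has $O(m)$ edges and can be built in polynomial time.
For a block $J$, write $r_J:=\sum_{i\in J}r_i$.

\begin{claim}\label{clm:blocks}
The following statements hold for every block $J$.
\begin{enumerate}[label=(\arabic*)]
\item If $\tau$ separates no copy of $D$ in $N_J$, then $L^\tau_{N_J}(r_J)\ge |J|\,m(K-M)+mM$.
\item $L_{N_J}(r_J)\le |J|\,m(K+2M)-mM$.
\item If $D$ is linked, then $B_{N_J}(|J|\,Y)\le m\sum_{i\in J}(Kq_i+2M)-mM$.
\end{enumerate}
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}
We use induction on $|J|$.
For $|J|=1$, the three statements are those in \eqref{eq:leaf}.
Let $J$ have halves $J_1$ and $J_2$.
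The rates $r_J$ and $|J|\,Y$ are at most $r$, so the junction terms in Lemmas~\ref{lem:lower} and~\ref{lem:upper} are at most~$mM$.

For (1), the induction hypothesis applies to the restriction of $\tau$ to each of the four copies of $N_{J_1}$ and~$N_{J_2}$.
Lemma~\ref{lem:lower}, with the rates $r_{J_1}$ and $r_{J_2}$, yields
\[
L^\tau_{N_J}(r_J)\ge 2\Bigl(\tfrac{|J|}{2}\,m(K-M)+mM\Bigr)-mM=|J|\,m(K-M)+mM .
\]
For (2), Lemma~\ref{lem:upper}(i) with the same rates yields
\[
L_{N_J}(r_J)\le 2\Bigl(\tfrac{|J|}{2}\,m(K+2M)-mM\Bigr)+mM=|J|\,m(K+2M)-mM .
\]
For (3), Lemma~\ref{lem:upper}(ii) yields
\[
B_{N_J}(|J|\,Y)\le B_{N_{J_1}}(|J_1|\,Y)+B_{N_{J_2}}(|J_2|\,Y)+mM
\le m\sum_{i\in J}(Kq_i+2M)-mM. \qedhere
\]
\end{proof}

Apply the claim to $J=\{1,\dots,P\}$, for which $r_J=|J|\,Y=r$.
Since $2M\le\delta K$, statements (1) and (2) imply (a) and~(b).
Statement (3) gives $B_N(r)\le(q+\delta)\Lambda$, which implies (c) by the choice of~$\delta$.
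\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By Lemma~\ref{lem:basic}, every instance under consideration satisfies
\[
1\le \frac{L_N(r)}{B_N(r)}\le \frac{L_N(r)}{T_N(r)}\le\rho(\cL).
\]
This proves the theorem if $\rho(\cL)=1$.
Otherwise, let $1\le\alpha<\rho(\cL)$.
Apply Proposition~\ref{prop:main} to the junction that consists of the four edges $(a_i,b_j)$, which is linked.
Zero taxes separate no copy of it.
Hence (a) and (c) give
\[
L_N(r)\ge(1-\delta)\Lambda>\alpha B_N(r).
\]
As $\alpha<\rho(\cL)$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the problem in Lemma~\ref{lem:fhw}.
Given a junction $D$, construct $N$ and $\Lambda$ as in Proposition~\ref{prop:main}.
In its proof, $\cL_0$ and $r$ depend only on the profile and not on~$\delta$.

For (i), first consider an $\alpha$-approximation algorithm for \textsc{Optimal Taxes}.
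Run it on $(N,r)$, and accept if the returned taxes $\tau$ separate some copy of~$D$.
This test takes polynomial time and does not evaluate any latency function.
If $D$ is not linked, we reject by Lemma~\ref{lem:sep}.
If $D$ is linked, then (c) gives
\[
L_N^\tau(r)\le\alpha T_N(r)\le\alpha B_N(r)<(1-\delta)\Lambda,
\]
so we accept by~(a).

Next, consider an $\alpha$-approximation algorithm for \textsc{Network Design}, and let $H$ be its output.
Put the tax $\Lambda$ on all deleted edges and no tax on the others, and apply the same test.
Again, we reject if $D$ is not linked.
If $D$ is linked, then $L_H(r)\le\alpha B_N(r)<(1-\delta)\Lambda$.
Lemma~\ref{lem:basic}(ii) shows that $L_N^\tau(r)=L_H(r)$, so we accept by~(a).
Either algorithm therefore implies $\mathsf{P}=\NP$.

For (ii), choose $\delta$ small enough that, in addition, $1+\delta\le\beta(1-\delta)$.
If $D$ is linked, then (a) with zero taxes and (c) give $L_N(r)>\alpha B_N(r)$.
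If $D$ is not linked, then no taxes separate any copy of it.
In this case, (a) and (b) give
\[
L_N(r)\le(1+\delta)\Lambda\le\beta(1-\delta)\Lambda\le\beta\,T_N(r). \qedhere
\]
\end{proof}

\begin{remark}
The argument for Lemma~\ref{lem:basic}(iii) also applies to multi-commodity instances when the objective is the total cost of all users.
The threshold for those versions of the two problems is therefore $\rho(\cL)$ as well.
\end{remark}

\begin{remark}
The networks in the proof of Theorem~\ref{thm:ratio} are acyclic.
Those in the proof of Theorem~\ref{thm:hard} inherit directed cycles from the junction.
Our reduction needs these cycles, because the two disjoint paths problem is solvable in polynomial time on acyclic graphs \citep{fhw}.
We do not determine the approximation threshold for acyclic networks.
\end{remark}

\end{document}
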